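\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\thmtitle}{}
\newtheorem*{titledthm}{\thmtitle}
\newenvironment{named}[1]{\renewcommand{\thmtitle}{#1}\begin{titledthm}}{\end{titledthm}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\CQ}{\mathcal Q}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Distributional limits of quasi-conformal manifolds]{Distributional limits of uniformly quasi-conformal manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

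\begin{abstract}
Namazi, Pankka and Souto studied sequences of manifolds of bounded curvature and diverging volume which are $K$-quasi-conformal to one closed manifold of dimension $d\ge3$. They showed that a distributional limit of such a sequence is almost surely $K$-quasi-conformal to $\BR^d$ or to $\BR^d\setminus\{0\}$. We give a short proof of this theorem. It needs neither the Benjamini--Schramm lemma nor a global bound on the injectivity radius. Instead we select a small family of balls in the target and average once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed Riemannian $d$-manifold $M$ and a number $K\ge1$. Following \cite{NPS}, write $N\in\CQ(M,K)$ if $N$ is a Riemannian manifold with sectional curvature $|\kappa_N|\le1$ which admits a $K$-quasi-conformal homeomorphism onto $M$. Choosing $p\in N$ according to normalized volume makes $(N,p)$ a random element of the space $\CH$ of pointed proper metric spaces, taken up to isometry and with the pointed Gromov--Hausdorff topology. Call its law $\lambda_N$. A sequence $(M_i)$ has \emph{distributional limit} $\lambda$ if $\lambda_{M_i}\to\lambda$ weakly. This note gives a new proof of the main theorem of \cite{NPS}.

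\begin{thm}[Namazi--Pankka--Souto]\label{main}
Let $d\ge3$ and let $\lambda$ be the distributional limit of a sequence $(M_i)$ in $\CQ(M,K)$ with $\vol(M_i)\to\infty$. For $\lambda$-almost every $(X,x)$, the space $X$ is a Riemannian manifold which admits a $K$-quasi-conformal homeomorphism onto $\BR^d$ or onto $\BR^d\setminus\{0\}$.
\end{thm}

The plan of the original proof, which we keep, is to rescale the maps $f_i:M_i\to M$ around a typical point, obtain in the limit an embedding $F:X\to\BR^d$, and show that $F$ cannot omit two points. In \cite{NPS} this rests on three separate developments. The first is a uniform lower bound for $\inj(M_i)$. It requires Gromov's extension of Zorich's theorem, a study of embeddings of flat manifolds into $M$, and equicontinuity estimates in Loewner spaces. The second is a contraction estimate for nets in $M_i$. The third is the lemma of Benjamini and Schramm on $(\delta,s)$-supported points \cite[Lemma 2.3]{BS}, which is proved there with a random hierarchy of tilings and is carried over to $M$ by a Whitney embedding.

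Here a single average does the work of the second and the third. In place of the first we need only the following local criterion.

\begin{thm}\label{local}
If $d\ge3$, there is $\epsilon=\epsilon(M,K)\in(0,1)$ with the following property. Let $N\in\CQ(M,K)$, let $f:N\to M$ be a $K$-quasi-conformal homeomorphism and let $p\in N$. If $\vol f(B(p,1))<\epsilon$, then $\inj(N,p)\ge\epsilon$.
\end{thm}

As in \cite{NPS}, this comes from blowing up a collapsing sequence to a flat manifold. The volume hypothesis forces the limit map to take values in $\BR^d$, so Zorich's original theorem applies at once and there are no cases to distinguish.
\medskip

We know of no earlier proof of Theorem \ref{main} other than the one in \cite{NPS}. Gill \cite{Gill} extended the Benjamini--Schramm lemma to doubling spaces by reducing it to the Euclidean case, and Hutchcroft \cite{Hut} isolated the statement about trees which underlies it. Other routes to parabolicity or recurrence of limits of graphs are due to Lee \cite{Lee} and Benjamini \cite{Ben}, and Biringer and Raimbault \cite{BR} described the ends of unimodular random manifolds. These results do not determine the quasi-conformal type of $X$.
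\medskip

Our argument runs as follows. Push the volume of $M_i$ forward to $M$, and call a ball heavy if its mass is at least $s$. Two greedy selections produce at most $\vol(M_i)/s$ \emph{test balls} in $M$. One of them is $M$ itself, and every well separated pair of heavy balls has a test ball at its location and scale. When $s$ is large there are few test balls, so by Fubini's theorem the image of the $R$-ball around a typical point of $M_i$ fills only a tiny fraction of each of them. For the test ball $M$, this says that the image has small volume, which yields both non-collapsing and the map $F$. If $F(X)$ had two boundary points, they would give a pair of heavy balls, and the image would fill a definite fraction of the corresponding test ball.

Besides textbook comparison geometry and real analysis we quote three theorems: Gromov's compactness theorem, the compactness of normalized quasi-conformal maps in $\BR^d$, and Zorich's theorem. The proof in \cite{NPS} relies on all three as well. No result of \cite{NPS} or \cite{BS} is used.
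\medskip

Section \ref{sec:limits} sets up notation for limits, and section \ref{sec:qc} constructs the embedding $F$. Theorem \ref{local} is the subject of section \ref{sec:local}. The test balls are chosen in section \ref{sec:balls}, and section \ref{sec:main} completes the proof of Theorem \ref{main}.

\section{Limits}\label{sec:limits}

Riemannian manifolds are connected, complete and of dimension $d\ge3$. Balls $B(x,r)$ are open, and $\BB$ is the unit ball of $\BR^d$. We use Gromov's theorem in the following form; see \cite{Gromov,Pet-art,Pet}.

\begin{named}{Compactness theorem for manifolds}
Suppose that $|\kappa_{N_i}|\le1$ and $\inf_i\inj(N_i,p_i)>0$, and let $0<\alpha<1$. Then a subsequence of $(N_i,p_i)$ converges in $\CH$ to a pointed smooth $d$-manifold $(X,x)$ with a complete $C^{1,\alpha}$ Riemannian metric. Along it, there are an exhaustion of $X$ by domains $\Omega_i$ and smooth embeddings
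$$\phi_i:(\Omega_i,x)\to(N_i,p_i)$$
such that:
\begin{itemize}
\item $\phi_i$ is locally $L_i$-bi-Lipschitz with $L_i\to1$, and the pulled-back metrics converge to that of $X$ in $C^{1,\alpha}$ on compact sets;
\item for each $R$, the set $\phi_i(\Omega_i)$ contains $B(p_i,R)$ when $i$ is large.
\end{itemize}
If $\sup|\kappa_{N_i}|\to0$, then $X$ is flat.
\end{named}

We then say that $(N_i,p_i)$ \emph{converges to $(X,x)$ via $\phi_i$}.

An \emph{$L$-chart} of $X$ is a smooth, locally $L$-bi-Lipschitz embedding $\sigma:2\BB\to X$, and a \emph{chart} is an $L$-chart for some $L$. Every finite subset of $X$ lies in the image of a chart, because compactly supported diffeomorphisms act transitively on $k$-tuples of distinct points for each $k$.

\section{Quasi-conformal maps}\label{sec:qc}

An embedding $h$ between domains of Riemannian $d$-manifolds is \emph{$K$-quasi-conformal} if it belongs to $W^{1,d}_{\rm loc}$ and $\|dh\|^d\le K|\det dh|$ almost everywhere. This property survives rescaling of either metric. Composition with a locally $L$-bi-Lipschitz embedding multiplies $K$ by at most $L^{2d}$. For the next theorem see \cite[\S\S19--21 and \S37]{Vaisala}.

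\begin{named}{Compactness theorem for maps}
Let $u,v$ be distinct points of a domain $U\subset\BR^d$. Any sequence of $K$-quasi-conformal embeddings $h_i:U\to\BR^d$ with $h_i(u)=0$ and $|h_i(v)|=1$ has a subsequence converging locally uniformly to an embedding $U\to\BR^d$. Any embedding which is a locally uniform limit of $K$-quasi-conformal embeddings $U\to\BR^d$ is $K$-quasi-conformal.
\end{named}

\subsection{Volume and diameter}
We need one distortion estimate. Its proof is the classical argument by oscillation on spheres; compare Gehring \cite{Gehring}.

\begin{lem}\label{diam}
For every closed Riemannian $d$-manifold $M$ and every $K$ there is $C$ such that all $K$-quasi-conformal embeddings $h:2\BB\to M$ satisfy
$$(\diam h(\BB))^d\le C\vol h(2\BB).$$
\end{lem}

\begin{proof}
Set $v=\vol h(2\BB)$. Since $M$ is bounded, we may assume that $v$ is small in terms of $M$ and $K$. As $h$ is injective, $\int_{2\BB}\|dh\|^d\le Kv$. So for some $t\in(1,2)$ the restriction of $h$ to $\Sigma=\partial(t\BB)$ is in $W^{1,d}$ and $\int_\Sigma\|dh\|^d\le Kv$. Fix $z\in h(\Sigma)$. Since $d>\dim\Sigma$, Morrey's inequality applies to $\dist(z,h(\cdot))$ and shows that $h(\Sigma)$ lies in the ball $D=B(z,C_d(Kv)^{1/d})$.

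For small $v$ the set $M\setminus D$ is connected and has volume greater than $v$. It misses $\partial h(t\BB)=h(\Sigma)$ and is too large to lie inside $h(t\BB)$. Hence it misses $h(t\BB)$, and $h(\BB)\subset D$.
\end{proof}

\subsection{The limit embedding}
Suppose that manifolds $N_i\in\CQ(M,K)$, with base points $p_i$, converge to $(X,x)$ via $\phi_i$. Let $f_i:N_i\to M$ be $K$-quasi-conformal homeomorphisms such that
\begin{equation}\label{small}
\lim_{i\to\infty}\vol f_i(B(p_i,R))=0\qquad\text{for every }R>0.
\end{equation}
Fix $x'\in X\setminus\{x\}$, identify $T_{f_i(p_i)}M$ isometrically with $\BR^d$, and set
\begin{equation}\label{notation}
h_i=f_i\circ\phi_i,\qquad r_i=\dist(h_i(x),h_i(x')),\qquad e_i(w)=\exp_{f_i(p_i)}(r_iw).
\end{equation}
By $e_i^{-1}$ we mean the branch on $B(f_i(p_i),\inj M)$ which sends $f_i(p_i)$ to $0$.

\begin{prop}\label{embed}
In this situation $r_i\to0$, and a subsequence of the maps $F_i=e_i^{-1}\circ h_i$ converges locally uniformly to a $K$-quasi-conformal embedding $F:X\to\BR^d$.
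\end{prop}

\begin{proof}
For every chart $\sigma$, Lemma \ref{diam} and \eqref{small} give $\diam h_i(\sigma(\BB))\to0$. A bounded domain $\Omega\subset X$ containing $x$ is connected and is covered by finitely many sets $\sigma(\BB)$, so $\diam h_i(\Omega)\to0$. Thus $r_i\to0$. Moreover $F_i$ is defined on $\Omega$ for large $i$, and is $(K+o(1))$-quasi-conformal there.

We have $F_i(x)=0$ and $|F_i(x')|=1$, so the compactness theorem for maps applies in every chart whose image contains $x$ and $x'$. Countably many such charts cover $X$. Hence a diagonal subsequence converges locally uniformly to a map $F:X\to\BR^d$, which is an embedding in every such chart. Any two points lie in one such chart, so $F$ is injective. Finally, the last assertion of the same theorem, applied in small coordinate neighborhoods with bi-Lipschitz constant arbitrarily close to $1$, shows that $F$ is $K$-quasi-conformal.
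\end{proof}

\section{Proof of Theorem \ref{local}}\label{sec:local}

The hypothesis $d\ge3$ enters only through the following theorem \cite{Zorich}.

\begin{named}{Theorem}[Zorich]
Let $d\ge3$ and $K\ge1$. A map $\BR^d\to\BR^d$ which is a $K$-quasi-conformal embedding near every point is a homeomorphism.
\end{named}

\begin{proof}[Proof of Theorem \ref{local}]
If the theorem fails, there are $N_i$, $f_i$ and $p_i$ such that both $\vol f_i(B(p_i,1))$ and $\inj(N_i,p_i)$ tend to $0$. Rescale $N_i$ so that $\inj(N_i,p_i)=1$. Then \eqref{small} holds and the curvatures tend to $0$. A subsequence therefore converges to a flat manifold $(X,x)$, and Proposition \ref{embed} provides a $K$-quasi-conformal embedding $F:X\to\BR^d$.

The conjugate radius of $N_i$ exceeds $1$, so Klingenberg's lemma \cite{Pet} gives a geodesic loop of length $2$ at $p_i$. Since the metrics converge in $C^1$, these loops subconverge to a geodesic loop of length $2$ at $x$. Thus the local isometry $\exp_x:\BR^d\to X$ is not injective, and $F\circ\exp_x$ contradicts Zorich's theorem.
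\end{proof}

As a consequence, every boundary point of a limit embedding carries infinite volume.

\begin{lem}\label{infinite}
Let $F$ be as in Proposition \ref{embed}. If $U\subset\BR^d$ is an open neighborhood of a point $a\in\partial F(X)$, then $\vol F^{-1}(U)=\infty$.
\end{lem}

\begin{proof}
Let $y\in X$. By \eqref{small} and Theorem \ref{local}, $\inj(N_i,\phi_i(y))\ge\epsilon$ for large $i$. For one sufficiently large $i$, set
$$\sigma_y(w)=\phi_i^{-1}\bigl(\exp_{\phi_i(y)}(\epsilon w/2)\bigr),\qquad w\in2\BB.$$
By Rauch's theorem this is an $L$-chart with $\sigma_y(0)=y$, where $L$ does not depend on $y$.

Choose $y_j\in X$ with $F(y_j)\to a$. The set $F(X)$ is open and so does not contain $a$. Hence the $y_j$ leave every bounded set, and we may assume that the charts $\sigma_{y_j}$ have disjoint images. Regard $F$ as a map to the round sphere $\BS^d=\BR^d\cup\{\infty\}$. The spherical volumes of the disjoint sets $F(\sigma_{y_j}(2\BB))$ tend to $0$. By Lemma \ref{diam} for $\BS^d$, so do the spherical diameters of the sets $F(\sigma_{y_j}(\BB))$. Therefore $F^{-1}(U)$ contains all but finitely many of the disjoint sets $\sigma_{y_j}(\BB)$, each of volume at least $L^{-d}\vol(\BB)$.
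\end{proof}

\section{Test balls}\label{sec:balls}

The next lemma takes the place of the Benjamini--Schramm lemma. It expresses the same principle, that a measure splits into two heavy parts at few locations and scales. Its proof combines two devices known in computer science: selecting disjoint heavy balls from small to large, as for the density nets of \cite{CDG}, and Gonzalez's farthest-point ordering \cite{Gonzalez}. The way we use the latter is related to well-separated pair decompositions \cite{CK,HM}.

\begin{lem}\label{balls}
Let $\mu$ be a finite Borel measure without atoms on $M$, and let $s>0$. There is a family $\CA$ of at most $\mu(M)/s$ balls in $M$ such that:
\begin{enumerate}
\item If $\mu(M)\ge s$, then $M\in\CA$.
\item If $\dist(a,b)=12r$ and both $B(a,r)$ and $B(b,r)$ have measure at least $s$, then some $A\in\CA$ satisfies $B(a,r)\subset A\subset B(a,200r)$.
\end{enumerate}
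\end{lem}

\begin{proof}
If $\mu(M)<s$, take $\CA=\emptyset$. Otherwise call a ball \emph{heavy} if its measure is at least $s$. The radii of heavy balls are bounded away from $0$, since $M$ is compact and $\mu$ has no atoms. For as long as possible, choose a heavy ball disjoint from those already chosen, with radius at most twice the infimum of the radii of all such balls. This stops after at most $\mu(M)/s$ steps. Let $S$ be the set of centers. Every heavy ball $B(a,r)$ meets a chosen ball, and the first one it meets has radius at most $2r$. Hence
\begin{equation}\label{near}
\dist(a,S)<3r\qquad\text{whenever }B(a,r)\text{ is heavy.}
\end{equation}

Enumerate $S$ as $c_1,\dots,c_m$, starting anywhere and taking for $c_j$ a point of $S$ farthest from $\{c_1,\dots,c_{j-1}\}$. Let $t_j$ be its distance from that set, with $t_1=\infty$, and define
$$\CA=\{B(c_j,7t_j):1\le j\le m\}.$$
The first of these balls is $M$, which proves (1).

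Given $a,b,r$ as in (2), let $k\le m$ be maximal with $t_1,\dots,t_k\ge3r$. Every point of $S$ is within $3r$ of $\{c_1,\dots,c_k\}$. By \eqref{near}, each of the disjoint balls $B(a,6r)$ and $B(b,6r)$ thus contains one of $c_1,\dots,c_k$. These two points are less than $24r$ apart, so the later one, say $c_j$, satisfies $3r\le t_j<24r$. Also $\dist(a,c_j)<18r$. It follows that $B(a,r)\subset B(c_j,7t_j)\subset B(a,200r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{named}{Theorem \ref{main}}
Let $d\ge3$ and let $\lambda$ be the distributional limit of a sequence $(M_i)$ in $\CQ(M,K)$ with $\vol(M_i)\to\infty$. For $\lambda$-almost every $(X,x)$, the space $X$ is a Riemannian manifold which admits a $K$-quasi-conformal homeomorphism onto $\BR^d$ or onto $\BR^d\setminus\{0\}$.
\end{named}

Fix $K$-quasi-conformal homeomorphisms $f_i:M_i\to M$ and let $\mu_i$ be the push-forward under $f_i$ of the volume of $M_i$. For an integer $n\ge1$ let $V_n$ be the volume of a ball of radius $n$ in hyperbolic $d$-space. By Bishop's inequality, balls of radius $n$ in $M_i$ have volume at most $V_n$. Let $\CA_{i,n}$ be the family which Lemma \ref{balls} provides for $\mu=\mu_i$ and $s=4^nV_n$.

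\begin{lem}\label{typical}
For $\lambda$-almost every $(X,x)$ there are a number $T$, a subsequence of $(M_i)$ and points $p_i\in M_i$ such that, along this subsequence, $(M_i,p_i)\to(X,x)$ in $\CH$ and
\begin{equation}\label{fraction}
\frac{\vol\bigl(A\cap f_i(B(p_i,n))\bigr)}{\vol(A)}\le\frac T{2^n}\qquad\text{for all }n\ge1\text{ and }A\in\CA_{i,n}.
\end{equation}
\end{lem}

\begin{proof}
For every ball $A\subset M$, Fubini's theorem gives the mass transport estimate
$$\int_{M_i}\vol\bigl(A\cap f_i(B(p,n))\bigr)\,dp=\int_A\vol B(f_i^{-1}(z),n)\,dz\le V_n\vol(A).$$
Since $|\CA_{i,n}|\le\vol(M_i)/(4^nV_n)$, the function
$$\Psi_i(p)=\sum_{n\ge1}2^n\sum_{A\in\CA_{i,n}}\frac{\vol\bigl(A\cap f_i(B(p,n))\bigr)}{\vol(A)}$$
has mean at most $\sum_n2^{-n}=1$ on $M_i$.

Let $Z_{T,k}$ be the closure in $\CH$ of $\{(M_i,p):i\ge k,\ \Psi_i(p)\le T\}$. Markov's inequality gives $\lambda_{M_i}(Z_{T,k})\ge1-1/T$ for $i\ge k$. Because $Z_{T,k}$ is closed, also $\lambda(Z_{T,k})\ge1-1/T$. The decreasing intersection $\bigcap_kZ_{T,k}$ therefore has measure at least $1-1/T$. Each of its elements is a limit of pointed manifolds $(M_i,p_i)$ with $i\to\infty$ and $\Psi_i(p_i)\le T$, and the last inequality implies \eqref{fraction}. Now let $T\to\infty$.
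\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(X,x)$, $T$ and $(M_i,p_i)$ as in Lemma \ref{typical}. For each $n$ we have $M\in\CA_{i,n}$ when $i$ is large, because $\vol(M_i)\to\infty$. So \eqref{fraction} yields
$$\limsup_{i\to\infty}\vol f_i(B(p_i,R))\le T2^{-n}\vol(M)\qquad\text{for all }n\ge R,$$
and \eqref{small} holds. By Theorem \ref{local}, $\inj(M_i,p_i)\ge\epsilon$ for large $i$. Hence $X$ is a Riemannian $d$-manifold and, after passing to a subsequence, Proposition \ref{embed} gives a $K$-quasi-conformal embedding $F:X\to\BR^d$. We keep the notation \eqref{notation}.
\medskip

\noindent{\bf Claim.} \emph{The boundary of $F(X)$ in $\BR^d$ has at most one point.}
\medskip

The theorem follows from the claim. Indeed, $\BR^d\setminus\partial F(X)$ is then connected, and $F(X)$ is a non-empty open and closed subset of it. So $F(X)$ is $\BR^d$ or, after a translation, $\BR^d\setminus\{0\}$.

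To prove the claim, suppose that $a,b\in\partial F(X)$ are distinct, and set
$$a_i=e_i(a),\qquad b_i=e_i(b),\qquad\rho=\frac{|a-b|}{12},\qquad\rho_i=\frac{\dist(a_i,b_i)}{12}.$$
On bounded subsets of $\BR^d$ the map $e_i$ multiplies distances by $(1+o(1))r_i$. In particular $\rho_i/r_i\to\rho$. Since $e_i^{-1}\circ h_i\to F$ locally uniformly, every compact set $Q\subset F^{-1}(B(a,\rho))$ satisfies
\begin{equation}\label{inside}
h_i(Q)\subset B(a_i,\rho_i)\qquad\text{for large }i.
\end{equation}
Now $\mu_i(h_i(Q))=\vol\phi_i(Q)\to\vol(Q)$, and by Lemma \ref{infinite} we can make $\vol(Q)$ as large as we like. The same holds at $b$. Thus
\begin{equation}\label{heavy}
\mu_i(B(a_i,\rho_i))\to\infty\qquad\text{and}\qquad\mu_i(B(b_i,\rho_i))\to\infty.
\end{equation}

Fix a chart $\sigma$ whose image has compact closure in $F^{-1}(B(a,\rho))$, and let $W_i=h_i(\sigma(2\BB))$. We have $r_i^{-1}\diam h_i(\sigma(\BB))\to\diam F(\sigma(\BB))>0$, so Lemma \ref{diam} bounds $\vol(W_i)$ from below by a positive multiple of $r_i^d$. Hence there is $c>0$ with
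$$\vol(W_i)\ge c\vol B(a_i,200\rho_i)\qquad\text{for large }i.$$
Now fix $n$ so large that $T2^{-n}<c$ and that $W_i\subset f_i(B(p_i,n))$ for large $i$. By \eqref{heavy}, part (2) of Lemma \ref{balls} applies to $a_i$ and $b_i$ once $i$ is large. Together with \eqref{inside}, it gives $A\in\CA_{i,n}$ with
$$W_i\subset B(a_i,\rho_i)\subset A\subset B(a_i,200\rho_i).$$
For this ball
$$\frac{\vol\bigl(A\cap f_i(B(p_i,n))\bigr)}{\vol(A)}\ge\frac{\vol(W_i)}{\vol B(a_i,200\rho_i)}\ge c>\frac T{2^n},$$
contrary to \eqref{fraction}. This establishes the claim and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben}
I.~Benjamini.
\newblock A spectral criterion for recurrence of local limits.
\newblock arXiv:2612.18293, 2026.

\bibitem{BS}
I.~Benjamini and O.~Schramm.
\newblock Recurrence of distributional limits of finite planar graphs.
\newblock {\em Electron. J. Probab.}, 6:no.~23, 2001.

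\bibitem{BR}
I.~Biringer and J.~Raimbault.
\newblock Ends of unimodular random manifolds.
\newblock arXiv:1411.0561, 2014.

\bibitem{CK}
P.~B. Callahan and S.~R. Kosaraju.
\newblock A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\newblock {\em J. ACM}, 42:67--90, 1995.

\bibitem{CDG}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
\newblock Spanners with slack.
\newblock In {\em Algorithms -- ESA 2006}, Lecture Notes in Comput. Sci. 4168. Springer, 2006.

\bibitem{Gehring}
F.~W. Gehring.
\newblock Rings and quasiconformal mappings in space.
\newblock {\em Trans. Amer. Math. Soc.}, 103:353--393, 1962.

\bibitem{Gill}
J.~T. Gill.
\newblock Doubling metric spaces are characterized by a lemma of Benjamini and Schramm.
\newblock arXiv:1211.0216, 2012.

\bibitem{Gonzalez}
T.~F. Gonzalez.
\newblock Clustering to minimize the maximum intercluster distance.
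\newblock {\em Theoret. Comput. Sci.}, 38:293--306, 1985.

\bibitem{Gromov}
M.~Gromov.
\newblock {\em Metric structures for Riemannian and non-Riemannian spaces}.
\newblock Progress in Mathematics 152. Birkh\"auser, 1999.

\bibitem{HM}
S.~Har-Peled and M.~Mendel.
\newblock Fast construction of nets in low-dimensional metrics and their applications.
\newblock {\em SIAM J. Comput.}, 35:1148--1184, 2006.

\bibitem{Hut}
T.~Hutchcroft.
\newblock Non-intersection of transient branching random walks.
\newblock arXiv:1910.01018, 2019.

\bibitem{Lee}
J.~R. Lee.
\newblock Discrete uniformizing metrics on distributional limits of sphere packings.
\newblock arXiv:1701.07227, 2017.

\bibitem{NPS}
H.~Namazi, P.~Pankka, and J.~Souto.
\newblock Distributional limits of Riemannian manifolds and graphs with sublinear genus growth.
\newblock arXiv:1208.2130, 2012.

\bibitem{Pet-art}
P.~Petersen.
\newblock Convergence theorems in Riemannian geometry.
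\newblock In {\em Comparison geometry}, Math. Sci. Res. Inst. Publ. 30, pages 167--202. Cambridge Univ. Press, 1997.

\bibitem{Pet}
P.~Petersen.
\newblock {\em Riemannian geometry}.
\newblock Graduate Texts in Mathematics 171. Springer, 1998.

\bibitem{Vaisala}
J.~V\"ais\"al\"a.
\newblock {\em Lectures on $n$-dimensional quasiconformal mappings}.
\newblock Lecture Notes in Mathematics 229. Springer, 1971.

\bibitem{Zorich}
V.~A. Zorich.
\newblock The theorem of M.~A. Lavrent'ev on quasiconformal mappings in space.
\newblock {\em Mat. Sb.}, 74:417--433, 1967.

\end{thebibliography}
\end{document}
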